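\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\hM}{\widehat{M}}

\begin{document}
\title[Lipschitz primitives and non-ergodicity]
{Lipschitz primitives and the non-ergodicity of $\Z$-periodic translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fr\k{a}czek--Ulcigrai criterion for the
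non-ergodicity of translation flows on $\Z$-covers. A stable cohomology class
has an explicit Lipschitz primitive at each point of the Teichm\"uller geodesic.
These primitives converge uniformly, and the limit gives a continuous first
integral of the flow. A second short argument excludes invariant sets of finite
positive measure whenever the geodesic does not diverge, with no assumption on
Lyapunov exponents, and shows that there are uncountably many ergodic
components. The proofs use no interval exchanges, estimates of ergodic integrals
or essential values. We recover the applications to the band with barriers, to
the wind-tree model and to covers of square-tiled surfaces of genus two.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{intro}

On a compact translation surface, the straight-line flow is ergodic in almost
every direction \cite{KMS}. Periodic billiards lead to flows on infinite covers
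of such surfaces, and there the typical behaviour can be the opposite one.
Fr\k{a}czek and Ulcigrai \cite{FU} showed that a $\Z$-cover is typically not
ergodic if the class which defines it lies in a rational invariant plane with
non-zero Kontsevich--Zorich exponents. They also showed that, when all exponents
of the surface are non-zero, the flow has no invariant set of finite positive
measure and has uncountably many ergodic components. These are Theorems 6.1 and
7.1 and Corollary 7.3 of \cite{FU}; our numbering refers to the 2011 preprint.

In this paper we give a direct proof of the criterion (Theorem \ref{criterion})
and of its two complements (Theorem \ref{finite} and Corollary
\ref{components}). The complements no longer require all exponents to be
non-zero.

The proof in \cite{FU} passes to a skew product over an interval exchange. Its
technical core, \cite[Theorem 4.2]{FU}, identifies stable classes with
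coboundaries. Following Zorich \cite{Zo} and Forni \cite{Fo}, it is obtained by
building a section of the Teichm\"uller flow and cutting trajectories into return
segments at all scales. Essential values and the Mackey action then give the
conclusions. Fr\k{a}czek and Hubert \cite{FH} extended this scheme to
$\Z^d$-covers. The closest work to ours is that of Tumarkin \cite{Tu}, who
replaced essential values by continuous invariant functions. To construct them he
uses the coboundary theorem of \cite{FU}, the Roth type property \cite{CE} and
the regularity theory of Marmi, Moussa and Yoccoz \cite{MMY}.

We construct such a function without any of these results. McShane's extension
formula \cite{McS} attaches to a cohomology class and a flat metric a Lipschitz
primitive on the universal cover. Along a Teichm\"uller geodesic, two consecutive
primitives differ by at most a constant times the product of the diameter and the
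Lipschitz constant. For a stable class these errors are summable, and the limit
is constant on vertical leaves. This argument (Proposition \ref{limit}) replaces
the coboundary theorem and gives continuity at the same time.

Several ideas are borrowed. Writing a stable class as an irrational combination
of two integral ones is the key observation of \cite{FU} (see also \cite{FH}),
and the use of a continuous first integral is that of \cite{Tu}. Limits of
renormalized equivariant functions go back to Franks \cite{Fr}, and were used for
pseudo-Anosov maps by Fathi \cite{Fa} and Boyland \cite{Bo}. Forni
\cite[\S8]{Fo} follows harmonic representatives along a Teichm\"uller geodesic in
a similar way to construct basic currents. The almost invariance under short
horizontal moves used in \S\ref{nonreg} is the mechanism of the Hopf argument and
of Masur's criterion \cite{Ma92}.

We now state the applications, which are those of \cite{FU}.

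\subsection{The band with barriers}
For $0<l<1$, let $T(l)$ be the billiard table $\R\times[0,1]$ with barriers along
$\Z\times[0,l]$. In this table and in the following ones, a trajectory which
starts in direction $\theta$ takes only the directions $\pm\theta$ and
$\pi\pm\theta$. The \emph{flow in direction $\theta$} is the billiard flow
restricted to these directions, with its Lebesgue measure.

\begin{theorem}\label{band}
For every rational $l\in(0,1)$, and for almost every $l\in(0,1)$, the flow on
$T(l)$ in almost every direction is recurrent, is not ergodic and has uncountably
many ergodic components.
\end{theorem}

\subsection{The wind-tree model}
For $0<a,b<1$, let $E_2(a,b)$ be the plane with an $a\times b$ rectangular
obstacle, parallel to the axes, centred at each point of $\Z^2$. Let $E_1(a,b)$
be its quotient by the vertical integer translations.

\begin{theorem}\label{windtree}
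Suppose that one of the following holds:
\begin{itemize}
\item[(1)] $a,b\in\Q$;
\item[(2)] $1/(1-a)=x+y\sqrt D$ and $1/(1-b)=1-x+y\sqrt D$, where $x,y\in\Q$ and
$D$ is a positive square-free integer;
\item[(3)] $(a,b)$ lies in a certain subset of $(0,1)^2$ of full measure.
\end{itemize}
Then, in almost every direction, the flow on $E_1(a,b)$ is recurrent, and the
flows on $E_1(a,b)$ and $E_2(a,b)$ are not ergodic and have uncountably many
ergodic components.
\end{theorem}

\subsection{Covers of square-tiled surfaces of genus two}
A non-zero integral class $\gamma$ on a compact translation surface $(M,\omega)$
defines a $\Z$-cover $\wM_\gamma$ (see \S\ref{covers}). The cover is called
\emph{recurrent} if the holonomy of $\gamma$ vanishes.

\begin{theorem}\label{genustwo}
Let $\wM_\gamma$, with $\gamma\ne0$, be a recurrent $\Z$-cover of a square-tiled
surface of genus two. In almost every direction, the flow on $\wM_\gamma$ is not
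ergodic, has no invariant set of finite positive measure and has uncountably many
ergodic components.
\end{theorem}

\subsection{Outline of the paper}
Sections \ref{covers} and \ref{teich} fix notation and recall standard facts. The
criterion is stated and proved in \S\ref{nonerg}; from ergodic theory it needs
only the theorems of Poincar\'e, Birkhoff and Oseledets. Section \ref{nonreg},
which also uses Masur's criterion, treats sets of finite measure and ergodic
components. In \S\ref{final} we deduce the three theorems above, using the same
known values of Lyapunov exponents as \cite{FU}.

\section{$\Z$-covers and first integrals}\label{covers}

Let $(M,\omega)$ be a compact connected translation surface with singular set
$\Sigma$; in genus one we mark a point. Let $\hM$ be the universal cover, with
deck group $\pi=\pi_1(M)$. We identify homology with cohomology through the
intersection form, and we regard $c\in H^1(M,\R)$ as a homomorphism $\pi\to\R$.
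The holonomy of $c$ is then, up to sign, $\hol(c)=\int_Mc\wedge\omega$.

The $\Z$-cover $p:\wM_\gamma\to M$ defined by $\gamma\in H^1(M,\Z)$ is
\begin{equation}\label{cover}
\wM_\gamma=(\hM\times\Z)/\!\sim,\qquad
(x,n)\sim(\sigma x,\,n-\gamma(\sigma))\quad\text{for }\sigma\in\pi .
\end{equation}
The group $\Z$ acts by $m\cdot[x,n]=[x,n+m]$. Thus the lift of a loop $\sigma$
which starts at $q\in\wM_\gamma$ ends at $\gamma(\sigma)\cdot q$. The cover
inherits a translation structure, and we write $\nu$ for the area both on $M$ and
on $\wM_\gamma$. The flow in a given direction is defined almost everywhere and
preserves $\nu$. For $\gamma=0$ the cover is $M\times\Z$, which is obviously not
ergodic, so we assume $\gamma\neq0$.

\begin{definition}
An \emph{irrational first integral} of a directional flow on $\wM_\gamma$ is a
continuous map $F:\wM_\gamma\to\R/\Z$ which is constant along trajectories and
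satisfies $F(1\cdot q)=F(q)+\alpha$ for all $q$, for some irrational $\alpha$.
\end{definition}

Such a map has dense image. The preimages of two disjoint open arcs are therefore
disjoint, non-empty, open invariant sets. Hence \emph{a flow with an irrational
first integral is not ergodic and has no dense orbit.}

\section{The Teichm\"uller flow and the Kontsevich--Zorich cocycle}\label{teich}

Let $\mathcal M$ be the moduli space of translation structures of area one on
$M$. It is a finite union of strata. The group $SL(2,\R)$ acts by composition
with the charts, so $\omega$ and $g\omega$ have the same underlying surface,
singularities and area measure. The Teichm\"uller flow is
$g_t=\operatorname{diag}(e^t,e^{-t})$. It multiplies vertical lengths by
$e^{-t}$, and changes any length by a factor of at most $e^{|t|}$.

\subsubsection*{Nearby surfaces}
A triangulation of $\omega$ by saddle connections persists on a neighbourhood of
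$\omega$ in its stratum, and its edge vectors are integral linear combinations of
the period coordinates. Two surfaces in this neighbourhood are related by the
homeomorphism which is affine on each triangle. We call it the \emph{comparison
map}. It preserves $\Sigma$, and its bi-Lipschitz constant tends to $1$ as both
surfaces tend to $\omega$.

\subsubsection*{Lyapunov exponents}
The Hodge norm $\|\cdot\|_\omega$ on $H^1(M,\R)$ depends continuously on
$\omega$, and changes by a factor of at most $e^{|t|}$ under $g_t$ (see
\cite[\S2]{Fo}). The Kontsevich--Zorich exponents of a $g_t$-invariant
probability measure $\mu$ are the almost sure exponential growth rates of
$\|c\|_{g_t\omega}$ given by Oseledets' theorem. The \emph{stable space} is
\[
E^-_\omega=\Big\{c\in H^1(M,\R):\ \limsup_{t\to+\infty}\tfrac1t\log\|c\|_{g_t\omega}<0\Big\}.
\]
An \emph{invariant orthogonal splitting} $H^1(M,\Q)=K\oplus K^\perp$ over the
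support of $\mu$ is a splitting of the rational cohomology bundle into two
locally constant subbundles which are orthogonal for the intersection form. Put
$K_\R=K\otimes\R$. The intersection form is non-degenerate on $K_\R$ and is
preserved by the cocycle. So, if $\dim K=2$, the exponents of $K_\R$ are
$\pm\lambda$ for some $\lambda\ge0$.

\subsubsection*{Non-divergence}
We call $\omega$ \emph{non-divergent} if $g_{t_k}\omega$ converges in the stratum
of $\omega$ for some sequence $t_k\to+\infty$. By Poincar\'e recurrence, this
holds almost everywhere for every $g_t$-invariant probability measure. Masur's
criterion \cite{Ma92} says that the vertical flow of a non-divergent surface is
ergodic.

\section{Non-ergodicity}\label{nonerg}

In this section we prove the criterion. In \cite{FU} the measure is also assumed
to be $SL(2,\R)$-invariant, which we do not need.

\begin{theorem}\label{criterion}
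Let $\mu$ be a probability measure on $\mathcal M$ which is invariant and ergodic
for the Teichm\"uller flow. Let $H^1(M,\Q)=K\oplus K^\perp$ be an invariant
orthogonal splitting over its support, such that $\dim K=2$ and the Lyapunov
exponents of $K_\R$ are non-zero. Then, for $\mu$-almost every $\omega$ and every
non-zero $\gamma\in K\cap H^1(M,\Z)$, the vertical flow on $\wM_\gamma$ has an
irrational first integral. In particular it is not ergodic and has no dense
orbit.
\end{theorem}

A \emph{primitive} of $c\in H^1(M,\R)$ is a continuous function $H:\hM\to\R$ with
\[
H(\sigma x)=H(x)+c(\sigma)\qquad\text{for all }\sigma\in\pi,\ x\in\hM .
\]
Fix $x_0\in\hM$. Let $d_\omega$ be the flat distance on $\hM$, and let
$D(\omega)$ be the diameter of $(M,\omega)$. Set
\[
L_\omega(c)=\sup_\sigma\frac{|c(\sigma)|}{\operatorname{length}_\omega(\sigma)},
\qquad N_\omega(c)=D(\omega)\,L_\omega(c),
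\]
where $\sigma$ runs over the non-constant rectifiable loops in $M$. The supremum
is finite, because $c$ is represented by a smooth closed form vanishing near
$\Sigma$. So $L_\omega$ and $N_\omega$ are norms on $H^1(M,\R)$. Each of
$d_\omega$, $D(\omega)$ and $L_\omega$ changes by a factor of at most $e^{|t|}$
under $g_t$. Note that every point of $\hM$ is within distance $D(\omega)$ of the
orbit $\pi x_0$.

\begin{lemma}\label{mcshane}
Every class $c$ has a primitive which vanishes at $x_0$ and is
$L_\omega(c)$-Lipschitz for $d_\omega$. If $c$ is integral and non-zero, then
$N_\omega(c)\ge1/2$.
\end{lemma}

\begin{proof}
Write $L=L_\omega(c)$ and put
\[
H(x)=\inf_{\sigma\in\pi}\big(c(\sigma)+L\,d_\omega(\sigma x_0,x)\big).
\]
Since $|c(\sigma)|\le L\,d_\omega(\sigma x_0,x_0)$, we have $H(x_0)=0$. As an
infimum of $L$-Lipschitz functions which is finite at one point, $H$ is finite
and $L$-Lipschitz. Replacing $\sigma$ by $\tau\sigma$ in the infimum gives
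$H(\tau x)=H(x)+c(\tau)$.

If $c\ne0$, then $H$ is unbounded above and below, so it takes the value $1/2$.
If $c$ is also integral, then $H$ takes integer values on $\pi x_0$. Hence
$1/2\le L\,D(\omega)$.
\end{proof}

\begin{proposition}\label{limit}
If $\sum_{n\ge0}N_{g_n\omega}(c)<\infty$, then $c$ has a primitive which is
constant on every vertical segment of $\omega$.
\end{proposition}

\begin{proof}
Let $H_n$ be the primitive given by Lemma \ref{mcshane} for $g_n\omega$. Write
$L_n=L_{g_n\omega}(c)$ and $N_n=N_{g_n\omega}(c)$. The difference $H_{n+1}-H_n$
vanishes on $\pi x_0$. For the distance $d_{g_n\omega}$ it is Lipschitz with
constant $eL_{n+1}+L_n\le(1+e^2)L_n$. Therefore
\[
\sup_{\hM}|H_{n+1}-H_n|\le(1+e^2)N_n ,
\]
and $H_n$ converges uniformly to a primitive $H$ of $c$. Suppose that $x$ and $y$
are joined by a vertical segment of length $s$. Since
$D(g_n\omega)\ge e^{-n}D(\omega)$,
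\[
|H_n(x)-H_n(y)|\le s\,e^{-n}L_n\le s\,N_n/D(\omega)\longrightarrow0 .
\]
Hence $H(x)=H(y)$.
\end{proof}

\begin{lemma}\label{tempered}
Let $\mu$ be a $g_t$-invariant probability measure on $\mathcal M$. For
$\mu$-almost every $\omega$, every $c\in E^-_\omega$ satisfies
$\sum_{n\ge0}N_{g_n\omega}(c)<\infty$.
\end{lemma}

\begin{proof}
The formula $u(\omega)=\log\max_{c\ne0}N_\omega(c)/\|c\|_\omega$ defines a
function $u:\mathcal M\to\R$. The comparison maps show that it is continuous on
each stratum. Moreover $|u(g_t\omega)-u(\omega)|\le3|t|$. By Birkhoff's theorem
for the bounded function $u\circ g_1-u$, the sequence $u(g_n\omega)/n$ converges
almost everywhere. By Poincar\'e recurrence, $u(g_n\omega)$ almost surely has a
bounded subsequence, so the limit is $0$. Thus
$N_{g_n\omega}(c)\le e^{o(n)}\|c\|_{g_n\omega}$, and the right-hand side decays
exponentially when $c\in E^-_\omega$.
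\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
One exponent of $K_\R$ is negative. So, for almost every $\omega$, there is a
non-zero $c\in K_\R\cap E^-_\omega$, and Lemma \ref{tempered} applies to it. In
particular $N_{g_n\omega}(c)\to0$. By Lemma \ref{mcshane}, $c$ is not a real
multiple of an integral class.

Given $\gamma$, choose an integral class $\beta$ such that $\gamma,\beta$ is a
basis of $K$. After rescaling $c$, we can then write
\[
c=\alpha\gamma+\beta\qquad\text{with }\alpha\notin\Q .
\]
Let $H$ be the primitive of $c$ given by Proposition \ref{limit}, and put
\[
F([x,n])=H(x)+n\alpha\pmod 1 .
\]
Replacing $(x,n)$ by $(\sigma x,n-\gamma(\sigma))$ changes the right-hand side by
$c(\sigma)-\alpha\gamma(\sigma)=\beta(\sigma)\in\Z$. By \eqref{cover}, $F$ is
well defined on $\wM_\gamma$. It is continuous and constant along vertical
trajectories, and $F(1\cdot q)=F(q)+\alpha$.
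\end{proof}

\begin{remark}\label{general}
The ergodicity of $\mu$ and the invariance of $K$ served only to find $c$. For
any $g_t$-invariant probability measure and almost every $\omega$, the conclusion
holds for every plane $K\subset H^1(M,\Q)$ with $K_\R\cap E^-_\omega\ne\{0\}$.
\end{remark}

\section{Non-regularity}\label{nonreg}

The next theorem contains \cite[Theorem 7.1]{FU}, where $\omega$ is typical for
an $SL(2,\R)$-invariant measure without zero exponents.

\begin{theorem}\label{finite}
If $\omega$ is non-divergent and $\gamma\in H^1(M,\Z)$ is non-zero, then the
vertical flow on $\wM_\gamma$ has no invariant set of finite positive measure.
\end{theorem}

The idea is that, over a set of definite area, a non-trivial deck transformation
can be written as a bounded number of vertical moves and very short horizontal
moves.

\begin{proof}
Let $(h_s)$ and $(v_s)$ be the horizontal and vertical flows of $\omega$ on
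$\wM_\gamma$. Suppose that $A$ is $(v_s)$-invariant and $0<\nu(A)<\infty$. The
function $y\mapsto\#(A\cap p^{-1}(y))$ on $M$ is invariant and has integral
$\nu(A)$. By Masur's criterion it is constant almost everywhere, so almost every
fibre meets $A$ in a finite non-empty set. Since $\nu(A)<\infty$, continuity of
translations in $L^1$ gives
\[
\delta(r):=\sup_{|s|\le r}\nu(A\triangle h_sA)\longrightarrow0\qquad\text{as }r\to0 .
\]

Let $\omega_k=g_{t_k}\omega$ converge to $\omega_\infty$, with $t_k\to+\infty$.
On $\omega_\infty$, choose finitely many smooth loops which avoid $\Sigma$ and
generate the first homology of the surface. For large $k$, carry them to
$\omega_k$ by the comparison map, which is $2$-bi-Lipschitz. The images generate
$H_1(M,\Z)$, so $\gamma$ is non-zero on one of them. Hence there are
$\vep,\eta>0$ and an integer $J$, \emph{independent of $k$}, and for each large
$k$ a loop $\sigma$ such that, in the metric of $\omega_k$:
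\begin{itemize}
\item $m:=\gamma(\sigma)\ne0$;
\item $\sigma$ has length at most $J\vep$ and is at distance more than $2\vep$
from $\Sigma$;
\item the open $\vep$-ball $B$ about the initial point of $\sigma$ has area at
least $\eta$.
\end{itemize}
Cut $\sigma$ into $J$ arcs of length at most $\vep$, and let $(a_j,b_j)$ be the
displacement along the $j$-th arc in the charts of $\omega_k$. Put
\[
\Phi_j=v_{e^{t_k}b_j}\circ h_{e^{-t_k}a_j},\qquad \Phi=\Phi_J\circ\dots\circ\Phi_1 .
\]
In the charts of $\omega_k$, the map $\Phi_j$ moves a point horizontally by $a_j$
and then vertically by $b_j$.

We claim that $\Phi(q)=m\cdot q$ for $q\in p^{-1}(B)$. Let $q_0,\dots,q_J$ be the
subdivision points on a lift of $\sigma$, so that $q_J=m\cdot q_0$. Write $q_j+w$
for the endpoint of the straight segment from $q_j$ with displacement $w$. The
map $w\mapsto q_j+w$ is a local isometry on the disc $|w|<2\vep$. For $|w|<\vep$,
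the $j$-th arc and both moves of $\Phi_j$ starting at $q_{j-1}+w$ lift to the
disc at $q_{j-1}$. Hence $\Phi_j(q_{j-1}+w)=q_j+w$, and so
$\Phi(q_0+w)=m\cdot(q_0+w)$. Every point of $p^{-1}(B)$ has the form $q_0+w$ for
some lift of $\sigma$, which proves the claim.

A finite non-empty subset of $\Z$ is not mapped into itself by adding $m\ne0$.
So almost every fibre over $B$ contains a point of $A\setminus\Phi^{-1}A$. On the
other hand, the $\Phi_j$ preserve $\nu$ and the vertical moves preserve $A$.
Therefore
\[
\eta\le\nu(A\triangle\Phi^{-1}A)\le\sum_{j=1}^J\nu(A\triangle\Phi_j^{-1}A)
\le J\,\delta(e^{-t_k}\vep).
\]
The right-hand side tends to $0$ as $k\to\infty$, which is a contradiction.
\end{proof}

\begin{corollary}\label{components}
Suppose that $\omega$ is non-divergent and that the vertical flow on $\wM_\gamma$
has an irrational first integral $F$. Then every level set of $F$ has measure
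zero, and the flow has uncountably many ergodic components.

In particular, in Theorem \ref{criterion}, for $\mu$-almost every $\omega$ and
every non-zero $\gamma\in K\cap H^1(M,\Z)$, the flow has uncountably many ergodic
components and no invariant set of finite positive measure.
\end{corollary}

\begin{proof}
A level set of $F$ is invariant. It meets each fibre of $p$ at most once, because
$\alpha$ is irrational, so its area is at most $\nu(M)$. By Theorem \ref{finite}
its area is zero. Each ergodic component is carried by one level set, so
countably many components can only account for a set of measure zero. The last
assertion follows because $\mu$-almost every $\omega$ is non-divergent.
\end{proof}

\begin{remark}
In the language of \cite{FU}, a Poincar\'e map of the flow is a skew product
given by a $\Z$-valued cocycle $\psi$. The existence of $F$ shows that
$\alpha\psi$ is a coboundary modulo $1$, so $0$ is the only finite essential
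value of $\psi$. Theorem \ref{finite} shows that $\psi$ is not a coboundary. Thus
$\psi$ is non-regular.
\end{remark}

\section{Final arguments}\label{final}

We now deduce the theorems of \S\ref{intro}. The remaining inputs are the
following published results.
\begin{itemize}
\item[(A)] For every $\omega$ and almost every $\theta$, the surface
$e^{i\theta}\omega$ is non-divergent \cite{KMS}.
\item[(B)] If $\hol(\gamma)=0$ and a directional flow on $M$ is ergodic, then its
lift to $\wM_\gamma$ is recurrent \cite[Proposition 15]{HW}.
\item[(C)] The area one part of a stratum carries a finite $SL(2,\R)$-invariant
measure, induced by Lebesgue measure in period coordinates \cite{Ma82,Ve}.
\item[(D)] In genus two, for every ergodic $SL(2,\R)$-invariant probability
measure, the exponents of $\ker(\hol)$ are $\pm1/3$ or $\pm1/2$
\cite[Theorem 15.1]{Ba}.
\end{itemize}
The corresponding facts for the wind-tree model are recalled in \S\ref{wt}.

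Let $K\subset H^1(M,\Q)$ be a plane. We say that $\omega$ is \emph{good} if, for
every non-zero integral $\gamma\in K$, the vertical flow on $\wM_\gamma$ has an
irrational first integral. This property depends only on $K$ and on the vertical
foliation. In particular it is not affected by rescaling $\omega$.

By (A), (B) and \S\ref{nonreg}, all the assertions about $\wM_\gamma$ follow once
we know that $\hol(\gamma)=0$ and that $e^{i\theta}\omega$ is good for almost
every $\theta$. Theorem \ref{criterion}, in the form of Remark \ref{general},
gives goodness almost everywhere on a locus. To pass to directions we use Fubini
arguments, as in \cite[\S8]{FU}.

\subsection{Two Fubini arguments}
Recall that the $SL(2,\R)$-orbit of a lattice surface carries an invariant
probability measure induced by Haar measure. Square-tiled surfaces are lattice
surfaces.

\begin{lemma}\label{fub1}
If $g\omega$ is good for Haar-almost every $g\in SL(2,\R)$, then
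$e^{i\theta}\omega$ is good for almost every $\theta$.
\end{lemma}

\begin{proof}
Write $g=br_\theta$, where $r_\theta$ is a rotation and $b$ is lower triangular
with positive diagonal. In these coordinates Haar measure is equivalent to a
product measure. Since $b$ preserves the vertical direction, the goodness of
$g\omega$ depends only on $\theta$.
\end{proof}

In the next lemma, $\mathcal L$ is a finite cover of a stratum, with no condition
on the area. It parametrizes covers $M$ of the surfaces of that stratum, of a
fixed topological type and branched at most over $\Sigma$, together with a
locally constant plane $K\subset H^1(M,\Q)$. Let $z\in\C^r$ be period
coordinates of the base.

\begin{lemma}\label{fub2}
Suppose that almost every point of $\mathcal L$ is good. Let $\omega_\xi\in
\mathcal L$ be a smooth family with periods $z(\xi)$, where $\xi$ ranges over an
open subset of $\R^{r-2}$. Suppose that the map
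$(\xi,\zeta)\mapsto\Re(\zeta z(\xi))\in\R^r$, where $\zeta\in\C$, is a local
diffeomorphism at almost every point. Then $e^{i\theta}\omega_\xi$ is good for
almost every $(\xi,\theta)$.
\end{lemma}

\begin{proof}
Cover $\mathcal L$ by countably many coordinate boxes $U+iV$, with
$U,V\subset\R^r$, on each of which one triangulation persists. If two surfaces in
a box have the same $\Re z$, their comparison map preserves $\Re\omega$, and
hence the vertical foliation. So the points of the box which are not good form a
set $Z+iV$, and $Z$ is null by hypothesis. The preimage of a null set under a
local diffeomorphism is null. Thus $\zeta\omega_\xi$ is good for almost every
$(\xi,\zeta)$, and goodness does not depend on $|\zeta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genustwo}]
The absolute periods of a square-tiled surface lie in $\Q+i\Q$, up to scale. So
$\ker(\hol)=K_\R$ for a rational plane $K$. This plane contains $\gamma$ and is
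constant along the $SL(2,\R)$-orbit. By (D) and Theorem \ref{criterion}, almost
every point of the orbit is good. Lemma \ref{fub1} concludes the proof.
\end{proof}

\subsection{The band with barriers}

\begin{proof}[Proof of Theorem \ref{band}]
Unfolding $T(l)/\Z$ gives a surface $(M,\omega_l)$ made of two copies of the
torus $\R^2/(\Z\times2\Z)$, glued crosswise along the slit $\{0\}\times[-l,l]$.
It has genus two. The horizontal position of the ball is a map $M\to\R/\Z$. Let
$\gamma\in H^1(M,\Z)$ be its class, so that the unfolding of $T(l)$ is
$\wM_\gamma$. The class $\gamma$ is non-zero on a horizontal loop which misses
the slit. The exchange of the two sheets preserves $\omega_l$ and changes the
sign of $\gamma$, so $\hol(\gamma)=0$. If $l$ is rational, then $\omega_l$ is
square-tiled and Theorem \ref{genustwo} applies.

For general $l$, let $\mathcal L$ be the space of double covers of tori branched
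over two points. It is a finite cover of the stratum $\mathcal H(0,0)$. Let $K$
be the $(-1)$-eigenspace of the deck involution. The $(+1)$-eigenspace comes from
the torus and is spanned over $\R$ by $\Re\omega$ and $\Im\omega$. Hence $K$ is a
plane and $K_\R=\ker(\hol)$. Apply (D) to the ergodic components of the measure
given by (C). Theorem \ref{criterion} then shows that almost every point of
$\mathcal L$ is good.

The periods of $\omega_l$ are $z(l)=(1,2i,2il)$. For $\zeta=s-it$, the map of
Lemma \ref{fub2} is
\[
(l,s,t)\mapsto(s,\,2t,\,2lt),
\]
which is a local diffeomorphism where $t\ne0$. The lemma concludes the proof.
\end{proof}

\subsection{The wind-tree model}\label{wt}
We use the following facts from \cite[\S\S3--4]{DHL}. The unfolding of
$E_2(a,b)/\Z^2$ is a surface $(M,\omega_{a,b})$ of genus five. It is an
unramified cover, with group $(\Z/2\Z)^2$, of an L-shaped surface in
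$\mathcal H(2)$ with period coordinates $(1,a,i,ib)$. The deck group is generated
by the involutions $\tau$ and $\tau'$ induced by $(x,y)\mapsto(-x,y)$ and
$(x,y)\mapsto(x,-y)$. Let $\mathcal L$ be the finite cover of $\mathcal H(2)$
formed by the covers of this type. Then
\[
K=\{c\in H^1(M,\Q):\ \tau^*c=-c,\ \tau'^*c=c\}
\]
has dimension two, and its exponents are $\pm2/3$ for every ergodic
$SL(2,\R)$-invariant probability measure on the area one part of $\mathcal L$.

\begin{proof}[Proof of Theorem \ref{windtree}]
The unfolding of $E_1(a,b)$ is $\wM_\gamma$, where $\gamma$ is again the class of
the horizontal position. This class is non-zero and lies in $K$. Since $\tau$
preserves $\omega_{a,b}$ and changes the sign of $\gamma$, we have
$\hol(\gamma)=0$.

In case (1) the L-shaped surface is square-tiled, and in case (2) it is a lattice
surface by the theorem of Calta and McMullen \cite{Ca,Mc}. Its finite unramified
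cover $\omega_{a,b}$ is then a lattice surface as well, so Theorem
\ref{criterion} and Lemma \ref{fub1} apply.

For case (3), almost every point of $\mathcal L$ is good, by (C) and Theorem
\ref{criterion}. With $\zeta=s-it$, the map of Lemma \ref{fub2} is
\[
(a,b,s,t)\mapsto(s,\,as,\,t,\,bt),
\]
which is a local diffeomorphism where $st\neq0$. This proves the assertions about
$E_1(a,b)$.

Finally, pull the first integral back to the unfolding of $E_2(a,b)$. We obtain
an invariant function all of whose level sets have measure zero. So this flow is
not ergodic either, and has uncountably many ergodic components.
\end{proof}

\begin{remark}
The conclusions are known to hold for all parameters if one uses the theorem of
Chaika and Eskin \cite{CE} (see \cite{FH,Tu} for the wind-tree model). Our proof
gives this too. By \cite{CE}, for every $\omega$ and almost every $\theta$, the
forward geodesic of $e^{i\theta}\omega$ is Oseledets generic and equidistributes
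for an invariant probability measure on the stratum. By equidistribution, for
each $\vep>0$ there is a compact set which this geodesic meets during
$[(1-\vep)t,t]$ for all large $t$. The function $u$ of Lemma \ref{tempered} is
therefore $o(t)$ along it, and the proof of Theorem \ref{criterion} applies to
$e^{i\theta}\omega$.
\end{remark}

\end{document}
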